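# The Bispectrum due to Primordial Anisotropy without an Initial-Time Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the inflaton bispectrum generated by the dimension 8 operator $(\nabla\Phi)^4$ in a universe that passes from an axially symmetric Kasner phase to de Sitter space. Earlier calculations started the time integral after isotropization, and their enhanced terms depend on that starting time. Working in the decoupling limit, we carry the integral through the whole anisotropic phase and reduce it to an absolutely convergent formula. For non-planar modes we obtain its expansion to all orders in $H/k$. Only powers of $(H/k)^6$ occur, and the flattened and squeezed enhancements originally proposed for these modes are absent. For three planar modes the Kasner epoch produces a new term, which we give in closed form. It exceeds the de Sitter bispectrum by a factor of order $(k/H)^{3/2}$ for triangles of generic shape, including equilateral ones. For flattened planar triangles the factor is of order $(k/H)^2$, and we determine its coefficient and profile.

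## 1. Introduction

The three-point function of the curvature perturbation is a sensitive probe of the state in which inflation began. It is small for a canonical inflaton in the Bunch-Davies vacuum [1]. Holman and Tolley [2] showed that an excited state can enhance it strongly for flattened triangles, especially in the presence of the dimension 8 operator of [3]. The enhancement grows with the conformal time $|\eta_0|$ at which the state is specified. A definite prediction therefore needs a model of the era before inflation.

An anisotropic Bianchi I phase is such a model. Its linear perturbations were studied in [4, 5]. Kim and Minamitsuji [6] treated the axially symmetric case analytically and distinguished *planar* modes, whose momentum along the axis is of order $H$, from *non-planar* modes. Dey and Paban [7] computed the bispectrum of non-planar modes. They found a negative-frequency amplitude of order $(H/k)^{3/2}$, leading to flattened and squeezed enhancements. Kim and Minamitsuji [8] later improved the matching of the mode functions and found that the non-planar power spectrum is first corrected at order $(H/k)^6$. Bispectra involving planar modes were computed by Dey, Kovetz and Paban [9, 10] and by Minamitsuji [11].

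The bispectrum calculations [7, 9–11] all use de Sitter mode functions and start the time integral at a finite $\eta_0$. Interactions during the anisotropic phase are thus left out. In the present work we include them, keeping the background, the initial vacuum and the dimension 8 operator of [7]. (For open inflation, the integral was followed through the pre-inflationary geometry in [12].) We obtain the following results.

- An exact formula, (4.6), gives the tree-level bispectrum for all momenta with non-zero axial components. It involves no matching time and no cutoff.
- For non-planar triangles the anisotropic correction to $f_{NL}$ is of order $H^6/(k_{\min}k_{\max})^3$ or smaller, uniformly in the shape. Every coefficient of the expansion is an elementary integral. This replaces the enhancement found in [7].
- A single planar mode changes the bispectrum by an amount comparable to the de Sitter result, given in (4.13).
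- Three planar modes give the closed forms (4.16) and (4.18). The first is enhanced for generic shapes, whereas earlier work found enhancement only in the flattened and squeezed limits.

Section 2 describes the background and section 3 the mode functions. The three-point function is computed in section 4, and section 5 discusses its range of validity. The error estimates and a Bessel integral are derived in the appendices.

## 2. Background Equations of Motion

The action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R-\frac12(\nabla\Phi)^2-V(\Phi)+\frac{\lambda}{8M^4}(\nabla\Phi)^4\right].\tag{2.1}
$$

We take $V$ linear and send $M_p\to\infty$ with $H^2=V/3M_p^2$, $V'$ and $M$ fixed. In this decoupling limit the metric perturbations drop out, and the inflaton perturbation is a massless test field. We work to first order in $\lambda$. There is no cubic vertex at $\lambda=0$, so the $O(\lambda)$ corrections to the background and to the quadratic action do not contribute at this order.

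In units with $H=1$, the regular Kasner-de Sitter metric is

$$
ds^2=-dt^2+e^{2\rho}dx^2+e^{2\beta}d\mathbf x_\perp^2,\qquad e^{\beta}=\cosh^{2/3}\tfrac{3t}{2},\qquad e^{\rho}=e^\beta\tanh\tfrac{3t}{2}.\tag{2.2}
$$

Our comoving wavenumbers are those of [7] divided by $2^{1/3}$. With $z=e^{-\beta}$ the metric takes a Schwarzschild-like form [13],

$$
ds^2=\frac1{z^2}\left(-\frac{dz^2}{f}+f\,dx^2+d\mathbf x_\perp^2\right),\qquad f=1-z^3 .\tag{2.3}
$$

The initial Kasner horizon is at $z=1$, and late times correspond to $z\to0$.

Write $\Phi=\bar\phi(t)+\phi$. Since $e^{\rho+2\beta}=\frac12\sinh 3t$, the background equation is $\frac{d}{dt}(\dot{\bar\phi}\sinh3t)=-V'\sinh3t$. Its regular solution is

$$
\dot{\bar\phi}=\dot\phi_I\tanh\tfrac{3t}{2},\qquad \bar\phi=-\dot\phi_I\ln z+\text{const},\qquad \dot\phi_I=-\tfrac13V'.\tag{2.4}
$$

At late times the curvature perturbation is $\zeta=-\phi/\dot\phi_I$.

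## 3. Cosmological Perturbations: Non-planar and Planar Modes

Let $\mathbf k=(k_x,\mathbf p)$ with $k_x\ne0$, and define $\gamma=k_x^2/k^2$ and $\nu=\frac23|k_x|$. From now on a prime denotes $d/dz$. The mode equation is

$$
\mathcal L_{\mathbf k}u\equiv(z^{-2}fu')'+z^{-2}Q\,u=0,\qquad Q=\frac{k_x^2}{f}+p^2 .\tag{3.1}
$$

Introduce the time $r\in(-\infty,0]$ by $dr=-dz/f$, with $r=0$ at $z=0$. The vacuum of [6, 7] is defined by $u\to e^{-i|k_x|r}/\sqrt{2|k_x|}$, up to a phase, as $r\to-\infty$.

The late-time power spectrum is $P=|u(0)|^2$. Expanding (3.1) about $z=0$ gives

$$
K(z)\equiv\frac{u^*(z)}{u^*(0)}=1+\tfrac12k^2z^2+c\,z^3+\dots,\qquad \operatorname{Im}c=-\frac1{6P}.\tag{3.2}
$$

The last relation is the Wronskian condition $z^{-2}(u\,\partial_ru^*-\text{c.c.})=i$.

### 3.1 Non-planar modes

We call a mode non-planar if $|k_x|\ge k^\delta$ for a fixed $\delta>0$, with $k\to\infty$. To count powers of the shear, write $f=1-\mu z^3$, where $\mu=1$ in the end. With $s=ikz$ and $m=i\mu/k^3$, equation (3.1) becomes

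$$
K_{ss}-\frac2sK_s-K=m\,(s^3K_{ss}+s^2K_s)+\frac{\gamma\,ms^3}{1-ms^3}K .\tag{3.3}
$$

We look for a series

$$
K\simeq e^{-s}\sum_{n\ge0}m^nq_n(s),\qquad q_0=1+s .\tag{3.4}
$$

The left side of (3.3) maps $e^{-s}s^j$ to $e^{-s}[j(j-3)s^{j-2}-2(j-1)s^{j-1}]$. Each $q_n$ with $n\ge1$ is therefore a uniquely determined real polynomial divisible by $s^3$, found from its highest coefficient downwards. Denote its $s^3$ coefficient by $\kappa_n(\gamma)$. The first two are

$$
q_1=\frac{1-3\gamma}{8}(s^3+s^4)-\frac{1+\gamma}{8}s^5,\tag{3.5}
$$

$$
\begin{aligned}
q_2={}&\kappa_2\left(s^3+s^4+\tfrac35s^5\right)+\frac{21-120\gamma+99\gamma^2}{160}s^6+\frac{39-174\gamma+99\gamma^2}{448}s^7\\
&-\frac{69+82\gamma-51\gamma^2}{896}s^8+\frac{(1+\gamma)^2}{128}s^9,\qquad \kappa_2=\frac{3(11-90\gamma+99\gamma^2)}{128}.
\end{aligned}\tag{3.6}
$$

Appendix A shows that (3.4) is the expansion of the true mode at fixed $kz$. In particular, no negative-frequency part appears at any power of $1/k$. The amplitude $(H/k)^{3/2}$ of [7] is the size of the shear correction that is neglected when de Sitter modes are used at the matching time.

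From (3.2) we get

$$
P=\frac1{2k^3}\left[1+\frac{9(11-90\gamma+99\gamma^2)}{128\,k^6}+O(k^{-12})\right],\tag{3.7}
$$

which agrees with [8] after the rescaling of $k$.

### 3.2 Planar modes

We call a mode planar if $p\to\infty$ while $\nu$ stays in a compact subset of $(0,\infty)$. Define

$$
\xi(z)=\int_z^1\frac{dz}{\sqrt f},\qquad L=\xi(0)=\frac{\sqrt\pi\,\Gamma(1/3)}{3\,\Gamma(5/6)},\qquad \mathcal N=\sqrt{\frac{\pi}{2\sinh\pi\nu}} .\tag{3.8}
$$

Appendix B shows that

$$
u^*=\mathcal N\,z f^{-1/4}\xi^{1/2}J_{i\nu}(p\xi)+O\!\left(p^{-1}(1+p\xi)^{-1/2}\right)\tag{3.9}
$$

uniformly for $0\le z<1$, and that

$$
u(0)=\frac{\sin\left(pL-\frac\pi4+\frac{i\pi\nu}2\right)}{\sqrt{p^3\sinh\pi\nu}}\,\bigl[1+O(p^{-1})\bigr].\tag{3.10}
$$

This reproduces the known planar spectrum $2p^3P\simeq(\cosh\pi\nu-\sin2pL)/\sinh\pi\nu$ [6, 9].

## 4. Computation of the 3-point Function

### 4.1 An exact formula

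The cubic action that follows from (2.1), (2.3) and (2.4) is

$$
S_3=g\int dz\,d^3x\;\frac fz\,\phi'\left[-f\phi'^2+\frac{(\partial_x\phi)^2}{f}+(\partial_\perp\phi)^2\right],\qquad g=\frac{\lambda\dot\phi_I}{2M^4}.\tag{4.1}
$$

Write $\langle\phi\phi\phi\rangle=(2\pi)^3\delta^3(\sum\mathbf k_i)\,B$. The first-order in-in formula gives

$$
B=-2g\,P_1P_2P_3\operatorname{Im}I,\qquad I=-2\int_0^1dz\,\frac fz\sum_{\rm cyc}K_1'\left(fK_2'K_3'+Q_{23}K_2K_3\right),\tag{4.2}
$$

where $Q_{23}=k_{2x}k_{3x}/f+\mathbf p_2\cdot\mathbf p_3$.

As $r\to-\infty$, the integrand per unit $r$ tends to a constant times $e^{i\sum|k_{ix}|r}$. We select the interacting vacuum in the usual way, by inserting $e^{\epsilon r}$ and letting $\epsilon\to0^+$. This removes oscillating boundary terms at the horizon.

The integral simplifies on shell. Put $\chi=zfK'$. Equation (3.1) gives $\chi'=3fK'-zQK$, and one more differentiation gives the first of the two identities

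$$
\begin{aligned}
\mathcal L_{\mathbf k}\chi&=-9fK'-\left(\frac{2k^2}{z^2}-5zp^2\right)K,\\
\mathcal L_{\mathbf k_1}(K_2K_3)&=\frac2{z^2}\left(fK_2'K_3'+Q_{23}K_2K_3\right).
\end{aligned}\tag{4.3}
$$

The second follows from (3.1) and $Q_1=Q_2+Q_3+2Q_{23}$. The integrand of $I$ is thus $-\sum_{\rm cyc}\chi_1\mathcal L_{\mathbf k_1}(K_2K_3)$.

Let $U=K_1K_2K_3$, $X=\sum k_i^2$ and $X_\perp=\sum p_i^2$. Using Green's identity and $9fU'=(9fU)'+27z^2U$, the integrand becomes

$$
\left(\frac{2X}{z^2}-5zX_\perp+27z^2\right)U+T',\qquad T=9fU+\frac f{z^2}\sum_{\rm cyc}\left[K_2K_3\chi_1'-\chi_1(K_2K_3)'\right].\tag{4.4}
$$

At the horizon $T$ oscillates and drops out. Near $z=0$, equation (3.2) gives $T=2X/z+9+9\sum c_i+O(z)$. Hence

$$
I=\int_0^1dz\left[2X\,\frac{U-1}{z^2}+(27z^2-5zX_\perp)U\right]-2X-9-9\sum_ic_i .\tag{4.5}
$$

Taking the imaginary part, we arrive at

$$
\boxed{\,B=-2g\,P_1P_2P_3\left[\frac32\sum_i\frac1{P_i}+\int_0^1dz\left(\frac{2X}{z^2}-5zX_\perp+27z^2\right)\operatorname{Im}U\right].}\tag{4.6}
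$$

The integral converges absolutely, because $U$ is bounded and $\operatorname{Im}U=O(z^3)$. No assumption on the size of the momenta has been made. The corresponding non-linearity parameter is

$$
f_{NL}\equiv\frac56\,\frac{B_\zeta}{P_{\zeta,1}P_{\zeta,2}+\text{2 perms}}=\frac56\,\hat\lambda\,\frac{\operatorname{Im}I}{\sum_iP_i^{-1}},\qquad \hat\lambda=\frac{\lambda\dot\phi_I^2}{M^4}.\tag{4.7}
$$

### 4.2 Non-planar triangles

Suppose that $|k_{ix}|\ge k_{\max}^\delta$ for all three modes. This allows exactly flattened triangles as well as strongly squeezed ones. Appendix A shows that, to all orders, $I$ is obtained by inserting (3.4) and integrating term by term along $z=-iy$, $0<y<\infty$.

With $\mu$ restored, the weight in (4.4) is $2X/z^2-5\mu zX_\perp+27\mu^2z^2$, and the constant $9$ in $T$ becomes $9\mu$. Let $E=\sum k_i$, $e_2=\sum_{i<j}k_ik_j$ and $e_3=k_1k_2k_3$. On the rotated contour,

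$$
U=e^{-Ey}\sum_n(i\mu)^nU_n,\qquad U_n=\sum_{n_1+n_2+n_3=n}\ \prod_ik_i^{-3n_i}q_{n_i}(k_iy).
$$

The $U_n$ are real polynomials. It follows that $I\simeq i\sum_n(i\mu)^nF_n$ with real coefficients

$$
F_0=3\sum_ik_i^3+2X\left(\frac{e_2}E+\frac{e_3}{E^2}-E\right),\tag{4.8}
$$

$$
F_n=9\delta_{n1}+9\sum_i\frac{\kappa_n(\gamma_i)}{k_i^{3n-3}}+\int_0^\infty dy\,e^{-Ey}\left[\frac{2XU_n}{y^2}-5X_\perp yU_{n-1}-27y^2U_{n-2}\right]\tag{4.9}
$$

for $n\ge1$, where $U_{-1}=0$. The odd orders are real contributions to $I$ and cancel in the correlator. A similar reality argument underlies the no-go theorems for parity violation [14]. We obtain

$$
B\simeq-2g\,P_1P_2P_3\,(F_0-F_2+F_4-\cdots).\tag{4.10}
$$

For any $N$, finitely many terms leave a remainder $O(k_{\max}^{-N})$, uniformly in the triangle. The leading term gives $f_{NL}=-\frac{35}{108}\hat\lambda$ for an equilateral triangle, which is the result of [3] up to the sign convention.

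The only denominators in (4.9) are powers of $k_i$ and $E$. None of them vanishes on a flattened triangle. Since $q_n$ is divisible by $s^3$ and $y\sim1/E$ in the integral, $F_n=O(k_{\min}^{3-3n})$ for $n\ge1$. Restoring $H$, the change in $f_{NL}$ caused by the anisotropy is therefore

$$
\Delta f_{NL}=O\!\left(\hat\lambda\,\frac{H^6}{k_{\min}^3k_{\max}^3}\right)\quad\text{for all shapes.}\tag{4.11}
$$

As an example, take the flattened triangle $k_1=2k$, $k_2=k_3=k$ studied in [7]. All three $\gamma_i$ are equal, and $F_0=-\frac32k^3$. The four non-zero terms of $F_2$ in (4.9) are as follows.

| Term | Value in units of $k^{-3}/16384$ |
|---|---|
| $\kappa_2$ | $80784-660960\gamma+727056\gamma^2$ |
| $U_2$ | $57267-540918\gamma+692307\gamma^2$ |
| $U_1$ | $63180+379080\gamma-442260\gamma^2$ |
| $U_0$ | $-133056$ |
| Sum | $68175-822798\gamma+977103\gamma^2$ |

As a check, the unreduced integral (4.2) gives the same values at $\gamma=0$ and $\gamma=1$. Including (3.7) and writing $\gamma=\cos^2\theta$, we find

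$$
\frac{B}{B_{\rm dS}}=1+\frac{9\left(986-10521\cos^2\theta+12240\cos^4\theta\right)}{2048}\left(\frac Hk\right)^6+O\!\left(\frac{H^{12}}{k^{12}}\right).\tag{4.12}
$$

This replaces the correction $(H/k)^{3/2}|k\eta_0|^2(\cos^2\theta-\frac13)$ of [7].

### 4.3 One planar mode

Now let $|k_{1x}|,|k_{2x}|\ge\delta k_{\max}$, and let the third mode be planar with $p_3\ge\delta k_{\max}$. Appendix A shows that $I$ again comes entirely from the endpoint $z=0$.

To leading order we can then use de Sitter modes, with

$$
K_3=a_+(1+ik_3z)e^{-ik_3z}+a_-(1-ik_3z)e^{ik_3z}.
$$

Equation (3.2) fixes $a_++a_-=1$ and $\operatorname{Re}(a_+-a_-)=1/(2k_3^3P_3)$. With $F_\pm=\frac12[F_0(k_1,k_2,k_3)\pm F_0(k_1,k_2,-k_3)]$, we get

$$
B=-\frac{g}{2k_1^3k_2^3}\left[P_3F_++\frac{F_-}{2k_3^3}\right]+O(g\,k_{\max}^{-9}).\tag{4.13}
$$

The pole at $k_3=k_1+k_2$ cannot be approached in this regime, by (A.4). The bispectrum is of the same order as in de Sitter space, and it is fixed by the planar power spectrum.

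### 4.4 Three planar modes

Let all three modes be planar, with the $p_i$ comparable to a common scale $p$. Label them so that $\nu_1=\nu_2+\nu_3$, which momentum conservation always allows. Define

$$
\tilde I=I\prod_iu_i^*(0),\qquad Z=\prod_i\sin\left(p_iL-\frac\pi4+\frac{i\pi\nu_i}{2}\right),
$$

so that $B=-2g\operatorname{Im}[\tilde I\prod_iu_i(0)]$. Inserting (3.9) in (4.5) gives, with the errors bounded in Appendix B,

$$
\tilde I=X_\perp\,\mathcal N_1\mathcal N_2\mathcal N_3\int_0^Ld\xi\;\xi\,G(\xi)\prod_iJ_{i\nu_i}(p_i\xi)+O(p^{-1/2}),\tag{4.14}
$$

where $G=z(2-5z^3)\,\xi^{1/2}f^{-1/4}$. This holds uniformly in the shape. Near the horizon $f\simeq(3\xi/2)^2$, so $G=-\sqrt6+O(\xi^2)$.

**Non-degenerate triangles.** Let $\Delta$ be the area of the triangle with sides $p_i$, and let $\theta_i$ be the angle opposite $p_i$. Keep the angles away from $0$ and $\pi$. The integral (4.14) is then dominated by $\xi\sim1/p$, deep in the Kasner phase. Appendix B shows that we may replace $G$ by $-\sqrt6$ and $L$ by $\infty$ within the stated error. The remaining integral is evaluated in Appendix C:

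$$
\int_0^\infty d\xi\,\xi\prod_iJ_{i\nu_i}(p_i\xi)=\frac{\cosh(\nu_2\theta_3-\nu_3\theta_2)}{2\pi\Delta}.\tag{4.15}
$$

Combining this with (3.10), we obtain

$$
\boxed{\,B=\frac{\sqrt{3\pi}}2\,g\;\frac{p_1^2+p_2^2+p_3^2}{\Delta}\;\frac{\cosh(\nu_2\theta_3-\nu_3\theta_2)\,\operatorname{Im}Z}{(p_1p_2p_3)^{3/2}\prod_i\sinh\pi\nu_i}+O(g\,p^{-5}).}\tag{4.16}
$$

The de Sitter bispectrum scales as $g\,p^{-6}$, so (4.16) is larger by $(p/H)^{3/2}$ away from the zeros of $\operatorname{Im}Z$. For an equilateral triangle, $B_{\rm dS}=\frac7{12}g\,p^{-6}$ and

$$
\frac B{B_{\rm dS}}=\frac{72\sqrt\pi}{7}\left(\frac pH\right)^{3/2}\frac{\cosh\left[\frac\pi3(\nu_2-\nu_3)\right]\operatorname{Im}Z}{\prod_i\sinh\pi\nu_i}+O\!\left(\frac pH\right).\tag{4.17}
$$

For a squeezed triangle with a fixed small ratio $p_{\min}/p_{\max}$, equation (4.16) gives

$$
f_{NL}\sim\hat\lambda\,\frac{p_{\max}}{p_{\min}}\left(\frac{p_{\min}}{H}\right)^{3/2}.
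$$

The last factor is absent from the corresponding estimate in [10]. The term (4.16) arises at $t\sim1/p$, long before isotropization, which is why integrals starting at $\eta_0$ do not contain it.

**Flattened triangles.** Let $p_a$ be the longest side, and keep $D=p_b+p_c-p_a$ bounded. Put $\sigma=\frac12(\nu_b+\nu_c-\nu_a)$. At large argument, the product of Bessel functions contains the slowly varying term

$$
\frac14\left(\frac2{\pi\xi}\right)^{3/2}\frac{\cos(D\xi-\frac\pi4-i\pi\sigma)}{\sqrt{p_1p_2p_3}} .
$$

Everything else contributes $O(1)$ to $\tilde I$, as shown in Appendix B. Therefore

$$
B=-\frac{g\,X_\perp\operatorname{Im}\left[Z\,\Lambda(D)\right]}{2(p_1p_2p_3)^2\prod_i\sinh\pi\nu_i}+O(g\,p^{-9/2}),\tag{4.18}
$$

with the profile

$$
\Lambda(D)=\int_0^1dz\,\frac{z(2-5z^3)}{(1-z^3)^{3/4}}\cos\left(D\xi(z)-\frac\pi4-i\pi\sigma\right).\tag{4.19}
$$

At $D=0$ this is a sum of two beta integrals,

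$$
\Lambda(0)=-\frac6{11}\,\frac{\Gamma(2/3)\,\Gamma(1/4)}{\Gamma(11/12)}\cos\left(\frac\pi4+i\pi\sigma\right).\tag{4.20}
$$

The flattened peak is thus finite. It has width $D\sim H$ and height of order $(p/H)^2$ relative to de Sitter space. This fixes the factor $|k\eta_0|^2$ left undetermined in [7, 10].

For large $D$ one has $\Lambda\to-\sqrt{6\pi/D}\,\cosh\pi\sigma$. Since $\Delta^2\simeq Dp_1p_2p_3/2$ for a thin triangle, (4.18) then joins smoothly onto (4.16).

## 5. Conclusion

We have computed the bispectrum from the dimension 8 operator in Kasner-de Sitter space, with the interactions followed back to the initial horizon. For non-planar modes the memory of the anisotropic phase begins at order $(H/k)^6$, and no shape is enhanced. The large signal belongs to triangles that lie in the plane of symmetry. There it is generated during the Kasner epoch itself, and it appears for generic shapes. Its distinguishing features are the inverse area in (4.16) and the oscillations with phases $p_iL$.

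The results hold at first order in $\lambda$. The effective theory requires $H\ll p\ll M$. The operator also changes the sound speed, which shifts the phases $p_iL$ by an amount of order $\hat\lambda p/H$. The planar formulae should therefore be used for $|\hat\lambda|p/H\ll1$. On parametric grounds this still allows $|f_{NL}|\gg1$ for planar triangles while the isotropic $f_{NL}$ is small.

The planar results also depend on the state. We used the vacuum of [6, 7], which is singular on the horizon; alternatives are discussed in [13]. A sharp cutoff at a very early time $r_0$ would add to $\tilde I$ a term proportional to $\prod_iu_i^*(r_0)$, with a coefficient depending only on the $k_{ix}$. That term is of the same order as the one leading to (4.16), but it averages to zero over $r_0$ and has no inverse-area dependence.

We have not computed the slow-roll suppressed gravitational vertices, nor the projection onto the CMB. Our asymptotic formulae also leave out the crossover between the three regimes, where one must return to (4.6).

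## Appendix A: Expansion for Non-planar Modes

**A regular form of the mode equation.** In the appendices a dot denotes $d/dr$. Put $\omega^2=k_x^2+fp^2$ and $w=fK'/z$. Equation (3.1) is equivalent to

$$
\dot K=-zw,\qquad K=\frac{z\dot w+fw}{\omega^2}.\tag{A.1}
$$

Eliminating $K$ and setting $w=\omega Y$, we find

$$
\ddot Y+(\omega^2+\mathcal V)Y=0,\qquad \mathcal V=3zf(1-\vartheta)+\frac{\ddot\omega}\omega-\frac{2\dot\omega^2}{\omega^2},\qquad \vartheta=\frac{fp^2}{\omega^2}.\tag{A.2}
$$

This equation is regular at $z=0$, so a single WKB solution covers the entire history.

We have $\dot z=z^3-1$, $\dot\vartheta=3z^2\vartheta(1-\vartheta)$ and $\dot\omega/\omega=\frac32z^2\vartheta$. Let $\mathcal P$ be the set of polynomials in $(z,\vartheta)$ that vanish at $(1,0)$. Then $\mathcal V$ lies in $\mathcal P$, and so does the $r$-derivative of any polynomial in $(z,\vartheta)$. Every element of $\mathcal P$ is $O(f+\vartheta)$. For $|k_x|$ bounded below this is $O(k^2f)$, and $\int_{-\infty}^rf\,dr=1-z\le f$.

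Iterating $W^2=\omega^2+\mathcal V+W^{1/2}\partial_r^2W^{-1/2}$ to order $n$ gives

$$
W=\omega\Bigl(1+\sum_{j=1}^n\omega^{-2j}A_j\Bigr),\qquad A_j\in\mathcal P .
$$

The function $Y_n=W^{-1/2}e^{i\int W dr}$ solves (A.2) up to an error $\mathcal R=O(k^2\omega^{-2n}f)$ in the potential. By the Liouville-Green estimate [15], the solution asymptotic to $Y_n$ as $r\to-\infty$ differs from it by a relative error of at most $\exp(\int_{-\infty}^r|\mathcal R|/W\,dr)-1$. A bound of the same order holds for the derivative. Since $\omega\ge k_{\max}^\delta$, this error is $O(k_{\max}^{-N}f)$ for any $N$, once $n$ is large enough.

**The time integral.** In these variables (4.2) reads

$$
I=-\int_{-\infty}^0dr\Bigl[6z^2w_1w_2w_3+2\sum_{\rm cyc}(k_{2x}k_{3x}+f\,\mathbf p_2\cdot\mathbf p_3)\,w_1K_2K_3\Bigr].\tag{A.3}
$$

Replacing the modes by their approximants changes $I$ by an arbitrarily high power of $1/k_{\max}$, because the errors carry the integrable factor $f$. The integrand becomes $C(r)e^{i\int\Omega\,dr}$ with $\Omega=W_1+W_2+W_3\ge k_{\max}^\delta$. The phase is never stationary, whatever the shape of the triangle.

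Now integrate by parts $n$ times. The logarithmic derivatives of the $\omega_i$ lie in $\mathcal P$. The remaining integrand is therefore $O(k_{\max}^{\ell}\,\Omega^{-n}f)$, with $\ell$ independent of $n$. The boundary terms at $r=-\infty$ oscillate and are removed by $e^{\epsilon r}$. Only the boundary terms at $z=0$ survive, and they are built from finitely many Taylor coefficients at that point.

It remains to identify them. By dimensional analysis, their expansion in inverse momenta is an expansion in $\mu$. At fixed $kz$, the approximant for $K$ expands into $e^{-s}$ times polynomials, and it solves (3.3) order by order with $K(0)=1$. By uniqueness it agrees with (3.4).

Repeated integration by parts assigns the value $j!/(iE)^{j+1}$ to the integral of $z^je^{-iEz}$. This is also its integral along $z=-iy$. Since (4.4) holds order by order in $\mu$, we obtain (4.8)–(4.10). Equation (3.7) follows in the same way from $c=-\dot w(0)/3$.

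**One planar mode.** In the regime of section 4.3, $k_{1x}$ and $k_{2x}$ have opposite signs. The Cauchy-Schwarz inequality gives $\omega_1\omega_2\ge|k_{1x}k_{2x}|+fp_1p_2$, and hence

$$
(\omega_1+\omega_2)^2-\omega_3^2\ge4|k_{1x}k_{2x}|\ge4\delta^2k_{\max}^2\tag{A.4}
$$

at all times. We use approximants for modes 1 and 2 only. The integrand of (A.3) is then $e^{i\int\Omega\,dr}(C_1Y_3+C_2\dot Y_3)$, with $\Omega=W_1+W_2$. An antiderivative $e^{i\int\Omega\,dr}(R_1Y_3+R_2\dot Y_3)$ must satisfy

$$
i\Omega R_1-\omega_3^2R_2=C_1-\dot R_1+\mathcal V_3R_2,\qquad R_1+i\Omega R_2=C_2-\dot R_2 .\tag{A.5}
$$

By (A.4), the determinant $\omega_3^2-\Omega^2$ is of order $k_{\max}^2$. Each iteration of (A.5) therefore gains a factor $1/k_{\max}$ in $(R_1,k_{\max}R_2)$.

The exact function $Y_3$ is under control. The logarithmic derivative of $|Y_3|^2+|\dot Y_3|^2/\omega_3^2$ is at most $|\mathcal V_3|/\omega_3$, whose integral is uniformly bounded. Together with (3.10), this bounds $Y_3$ and $\dot Y_3$ by a power of $k_{\max}$.

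Again only boundary terms at $z=0$ remain. They are linear in $c_3$, which is $O(k_3^3)$ by Appendix B. Their coefficients take the de Sitter values up to corrections of relative order $\mu/k_{\max}^3$. This proves (4.13).

## Appendix B: Estimates for Planar Modes

**Mode functions.** Set $h=f^{1/4}/z$ and $v=hu^*$. Equation (3.1) becomes

$$
v_{\xi\xi}+\left(p^2+\frac{k_x^2}f-\frac{h_{\xi\xi}}h\right)v=0 .
$$

Near the horizon $z$ is an even function of $\xi$, and $f=\frac94\xi^2[1+O(\xi^2)]$. For $z\ge\frac12$ the bracket is therefore $p^2+(\nu^2+\frac14)/\xi^2+O(1)$.

Without the $O(1)$ term, the normalized vacuum solution is $\mathcal N\xi^{1/2}J_{i\nu}(p\xi)$. This function and its conjugate are bounded by a constant times $b(\xi)=[\xi/(1+p\xi)]^{1/2}$. The Green function is then $O(b(\xi)b(\xi'))$. Since $\int b^2d\xi=O(1/p)$, the Volterra equation gives an error $O(b/p)$ in $v$. The error in $v_\xi$ at $z=\frac12$ is $O(p^{-1/2})$.

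For $z\le\frac12$ we use (A.2). Here $\mathcal V$ is bounded and $\omega=p\sqrt f\,[1+O(p^{-2})]$. So $Y$ is a combination of $\omega^{-1/2}e^{\pm ip\xi}$, with relative error $O(1/p)$.

We match at $z=\frac12$, using $J_{i\nu}(x)\simeq\sqrt{2/\pi x}\,\cos(x-\frac\pi4-\frac{i\pi\nu}2)$. Equation (A.1) then gives (3.9) with error $O(p^{-3/2})$. At $z=0$ it gives $u^*(0)\simeq-v_\xi(L)/p^2$, where $v$ stands for the Bessel approximant. This is (3.10). The same solution shows that, for $z\le\frac12$,

$$
u=O(zp^{-1/2}+p^{-3/2}),\qquad u'/z=O(p^{1/2}),\qquad c=O(p^3).\tag{B.1}
$$

**Proof of (4.14).** Multiply (4.5) by $\prod_i u_i^*(0)=O(p^{-9/2})$. By (B.1) and (3.9), each of the following contributes $O(p^{-3/2})$:

- the terms outside the integral;
- the region $z<1/p$, for both the exact and the approximate integrand;
- the subtraction of $1$ from $U$ for $z>1/p$;
- the terms proportional to $27z^2$ and to $X-X_\perp$.

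Next replace the modes by (3.9). For $1/p<z<\frac12$, the error in the integrand is of order $p^2z^{-2}\cdot p^{-3/2}(zp^{-1/2})^2=p^{-1/2}$. For $z>\frac12$, the error in the integral is of order $p\int\xi(1+p\xi)^{-3/2}d\xi=O(p^{-1/2})$. Using $|dz|=\sqrt f\,|d\xi|$, we obtain (4.14).

**The two limits.** For all $\xi>0$, the product of the three Bessel functions equals its leading asymptotic form up to $O(\min\{(p\xi)^{-3/2},(p\xi)^{-5/2}\})$. The leading form is $(p\xi)^{-3/2}$ times a combination of the eight exponentials $e^{i(\pm p_1\pm p_2\pm p_3)\xi}$.

For a non-degenerate triangle, all eight frequencies are of order $p$. Extend $G$ by zero beyond $L$, which is continuous because $G(L)=0$. Then $G+\sqrt6=O(\min\{\xi^2,1\})$, and $\xi^{-1/2}(G+\sqrt6)$ has an integrable derivative. One integration by parts shows that $G+\sqrt6$ contributes $O(p^{-5/2})$ against each exponential. Against the remainder it also contributes $O(p^{-5/2})$. Multiplying by $X_\perp$ gives $O(p^{-1/2})$, as used in (4.16).

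For bounded $D$, the remainder contributes $O(p^{-2})$ to the integral in (4.14). Each of the six rapidly oscillating exponentials contributes $p^{-3/2}\,O(p^{-1/2})$. Multiplying by $X_\perp$ gives $O(1)$, as used in (4.18).

## Appendix C: The Triple Bessel Integral

Integrals of this type are classical [16]. We give a derivation because we need imaginary orders.

First take real orders $\alpha,\alpha'>0$ and sides $a\le b$. Cauchy's beta integral states that

$$
\frac{\Gamma(A+A'+1)}{\Gamma(A+1)\Gamma(A'+1)}=\frac1{2\pi i}\int_{|y|=1}(1+y)^{A+A'}y^{-A-1}dy,\qquad|\arg y|<\pi .
$$

Insert it in the product of the two Bessel series, with $A=\alpha+j$ and $A'=\alpha'+j'$. Summing at fixed $j+j'$ by the binomial theorem gives

$$
J_\alpha(a\xi)J_{\alpha'}(b\xi)=\frac1{2\pi i}\int\frac{dy}y\left(\frac ay\right)^{\alpha}b^{\alpha'}(1+y)^{\alpha+\alpha'}\,\frac{J_{\alpha+\alpha'}(d\,\xi)}{d^{\,\alpha+\alpha'}},\tag{C.1}
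$$

where $d^2=(1+y)(a^2/y+b^2)$. The last factor is entire in $d^2$. We may therefore deform the contour onto the circle $|y|=a/b$ together with the two banks of the cut $-1<y<-a/b$. On the banks, $0<d<b-a$.

On the upper half of the circle, put $y=(a/b)e^{i\varphi}$. Then $a$, $b$ and $d$ form a triangle, with $\varphi=\theta_a+\theta_b$ and $1+y=(d/b)e^{i\theta_a}$. The factor multiplying $J_{\alpha+\alpha'}(d\,\xi)$ reduces to $e^{i(\alpha'\theta_a-\alpha\theta_b)}$, and the lower half gives its conjugate. Moreover $|\partial d^2/\partial\varphi|=4\Delta$.

Thus (C.1) expresses the product as a Hankel transform of order $\alpha+\alpha'$ in the variable $d$. For $b-a<d<a+b$, its density is $\cos(\alpha'\theta_a-\alpha\theta_b)/2\pi\Delta$. Hankel's inversion theorem [17] gives

$$
\int_0^\infty d\xi\,\xi\,J_\alpha(a\xi)J_{\alpha'}(b\xi)J_{\alpha+\alpha'}(d\,\xi)=\frac{\cos(\alpha'\theta_a-\alpha\theta_b)}{2\pi\Delta}.\tag{C.2}
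$$

The result is symmetric under $(a,\alpha)\leftrightarrow(b,\alpha')$, so the condition $a\le b$ can be dropped. For a non-degenerate triangle, the integral converges locally uniformly in $\operatorname{Re}\alpha,\operatorname{Re}\alpha'>-\frac12$. Both sides are analytic there. Setting $\alpha=i\nu_2$ and $\alpha'=i\nu_3$ gives (4.15).
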